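# Tropical structure and web compactness for the complex gradient flow equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydys proved a $C^0$ estimate, compactness and the Fredholm property for two-ended solutions of the complex gradient flow equation, assuming that the critical values are in convex position. We remove the convexity hypothesis. Our main results concern the constant-phase equation with any number of ends. We show that every solution with values in a fixed compact set is exponentially close to a critical point away from a tropical curve, with constants independent of the solution. No energy bound or asymptotic condition is assumed. For generic data it follows that every bounded entire solution is asymptotic to a convex polygon of solitons, and that sequences of solutions converge to webs indexed by regular polygonal subdivisions. This is the compactness predicted by Gaiotto–Moore–Witten and Kapranov–Kontsevich–Soibelman.

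## 1. Introduction

Let $(M,\omega=d\lambda)$ be an exact symplectic manifold with a compatible almost complex structure $J$ and metric $\omega(\cdot,J\cdot)$. Let $f=f_0+if_1:M\to\mathbb C$ be $J$-holomorphic, with finitely many critical points $m_1,\dots,m_k$. We assume that they are nondegenerate and have distinct critical values. Put $v_0=\nabla f_0$, $v_1=\nabla f_1=Jv_0$ and $\rho=|v_0|^2$. We study the equation

$$\partial_su+J\big(\partial_tu+v^t(u)\big)=0,\qquad v^t=\cos\theta(t)\,v_0+\sin\theta(t)\,v_1,\tag{1}$$

on domains in the plane with coordinate $z=s+it$. A solution with $\theta\equiv0$ is called an *instanton*.

### 1.1 Previous results

Haydys [H, §2] studies solutions of (1) with two prescribed ends, for Lefschetz fibrations satisfying his conditions (P1)–(P3). He proves a $C^0$ estimate, exponential decay, compactness up to breaking, and the Fredholm property. His $C^0$ estimate needs a special phase $\theta_\nu$ that vanishes for large $|t|$. This choice forces his hypothesis (H1), that the critical values are in convex position. At the end of [H, §2.3] he asks whether another phase avoids (H1).

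Wang [W] proves compactness for (1) on tame Landau–Ginzburg models, a class inspired by Fan–Jiang–Yang [FJY]. He constructs a Fukaya–Seidel category using variable phases.

Gaiotto–Moore–Witten [GMW, §14] and Kapranov–Kontsevich–Soibelman [KKS, §14] use instead entire instantons asymptotic to a polygon of solitons. The equation is then translation invariant, and the positions of the solitons are free. They predict a compactification by webs of instantons, indexed by regular subdivisions of the polygon. To my knowledge this has not been proved. See [DR, §2.2] and [L] for the distinction between this proposal and [W].

For flat targets, instantons solve the Allen–Cahn system $\Delta u=\frac12\nabla\rho$. The closest results there concern minimizing solutions for three- and four-well potentials [G, AFG].

### 1.2 New results

Fix a compact set $K\subset M\setminus\partial M$ containing the critical points in its interior. Fix also an embedding of $M$ in a Euclidean space. Unless stated otherwise, the positive constants $C,\delta,\kappa$ depend only on fixed data, and **never on the solution or its domain**.

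If $u$ solves (1), then $F=f\circ u$ satisfies

$$\partial_sF+i\partial_tF=-ie^{i\theta}\rho(u).\tag{2}$$

Put $\Phi=-(f_1,f_0):M\to\mathbb R^2$ and $a_i=\Phi(m_i)$. The points $a_i$ are a reflected copy of the critical values. By (2), an instanton on a convex domain has a real *potential* $h$ with

$$\nabla h=\Phi(u),\qquad \Delta h=\rho(u)\ge0.\tag{3}$$

If $u$ is an instanton for $f$, then $u(e^{i\alpha}z)$ is an instanton for $e^{i\alpha}f$, with potential $h(e^{i\alpha}z)$. We use this to rotate coordinates.

A *soliton* is an instanton of the form $\gamma(\mathbf n\cdot z)$, where $|\mathbf n|=1$ and $\gamma$ runs from $m_i$ to $m_j\neq m_i$. By (3), $\mathbf n$ is the direction of $a_j-a_i$. After a rotation, $\gamma$ is a negative gradient line of $f_0$. We use two genericity conditions.

* **(G)** No three critical values are collinear.
* **(N)** For every soliton, the $W^{1,2}$ kernel of the linearized gradient flow equation is $\mathbb R\dot\gamma$.

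Condition (G) is weaker than (H1). Condition (N) says that vanishing cycles along straight segments meet transversally.

Fix a finite set $\mathcal N$ of unit vectors such that no two are proportional and none is proportional to a difference $a_i-a_j$. An *admissible domain* is a set with nonempty interior of the form

$$\Omega=\{z:\mathbf n\cdot z\le b_{\mathbf n}\text{ for all }\mathbf n\in\mathcal N\},\qquad b_{\mathbf n}\in(-\infty,\infty].$$

This includes the plane and, for suitable $\mathcal N$, any generic half-plane or convex polygon.

A *tropical polynomial* is a real function $P=\max_i\ell_i$, where $\ell_i(z)=a_i\cdot z+c_i$ and $c_i\in[-\infty,\infty)$. Its *cells* are $\mathcal C_i=\{z\in\Omega:P(z)=\ell_i(z)\}$. Its *edges* are the open segments, possibly unbounded, in the interior of $\Omega$ where exactly two of the $\ell_i$ are maximal. The union of their closures is the *tropical curve* $\Gamma$.

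**Theorem 1 (tropical structure).** *Assume (G). Let $\Omega$ be admissible, and let $u$ be an instanton with values in $K$, defined on the $1$-neighbourhood of $\Omega$. Then there is a tropical polynomial $P$ such that:*

*(a) $0\le h-P\le C$ on $\Omega$;*

*(b) $|u(z)-m_i|\le Ce^{-\delta\operatorname{dist}(z,\partial\mathcal C_i)}$ for $z\in\mathcal C_i$.*

**Theorem 2 (walls).** *Assume also (N). There is a set $Z\subset\Gamma$ of at most $C$ points, containing all endpoints of edges, with the following property. Call the components of $\Gamma\setminus Z$ walls. Each wall $W$ of length greater than $C$ carries a soliton $w_W$, constant in the direction of $W$, such that*

$$|u-w_W|\le Ce^{-\delta r}\quad\text{on }B_{\kappa r}(p),\qquad\text{for }p\in W,\ r=\operatorname{dist}(p,\partial W).$$

For an entire instanton $u$, let $\Pi(u)$ be the convex hull of the slopes occurring in $P$. By Theorem 1(a), $R^{-1}h(Rz)$ converges to the support function of $\Pi(u)$ as $R\to\infty$. So $\Pi(u)$ depends only on $u$.

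An *end* of $u$ is an outward unit normal of a side of $\Pi(u)$. A segment has two ends. Constants and solitons are called *trivial*. For any tropical polynomial on $\mathbb R^2$, the sets $\operatorname{conv}\{a_i:\ell_i(z)=P(z)\}$ subdivide the convex hull of its slopes. Such subdivisions are called *regular*.

**Theorem 3 (asymptotics, compactness, Fredholm property).** *Assume (G) and (N), and consider instantons $\mathbb R^2\to K$.*

*(a) If $\Pi(u)$ is a point, then $u$ is constant. Otherwise $u$ converges exponentially to a soliton $w_\tau$ in a cone around each end $\tau$. In the remaining sectors it converges exponentially to the critical points given by the vertices of $\Pi(u)$. Moreover $R^{-1}\int_{B_R}\rho(u)$ tends to the perimeter of $\Pi(u)$, a segment being counted twice.*

*(b) Every sequence of nontrivial instantons has a subsequence $u_n$ with a fixed polygon $\Pi$ and, up to translation, fixed solitons at its ends, which converges to a web in the following sense. There are at most $C$ mutually diverging sequences of points $z_n^\alpha$, and nontrivial instantons $u^\alpha$, such that $u_n(z_n^\alpha+\cdot)\to u^\alpha$ in $C^\infty_{\rm loc}$ and:*

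1. *The two-dimensional polygons $\Pi(u^\alpha)$ are the two-cells of a regular subdivision of $\Pi$, each occurring once. The other $\Pi(u^\alpha)$ are edges of this subdivision.*
2. *Some ends are matched in pairs. An end $\tau$ of $u^\alpha$ is matched with the end $-\tau$ of some $u^\beta$. The two solitons agree up to translation, and $z_n^\beta-z_n^\alpha=r_n\tau+O(1)$ with $r_n\to\infty$. The unmatched ends, with their solitons, are exactly the ends of $u_n$.*
3. *The sets $Z$ of Theorem 2 stay within bounded distance of the points $z_n^\alpha$, so Theorems 1 and 2 describe $u_n$ everywhere else. Also $\int u_n^*\omega=\sum_\alpha\int(u^\alpha)^*\omega$.*

*(c) For small $\mu\ne0$, the linearization of (1) at $u$ is Fredholm from $e^{-\mu\langle z\rangle}W^{1,2}$ to $e^{-\mu\langle z\rangle}L^2$, where $\langle z\rangle=(1+|z|^2)^{1/2}$.*

The next theorem supplies the set $K$ in Haydys's setting and answers his question.

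**Theorem 4 (no convex position).** *Let $(M,f)$ satisfy (P1)–(P3) of [H]. Let $\theta$ be smooth, equal to $\theta'$ for $t\le-T$ and to $\theta''$ for $t\ge T$, with $e^{i\theta'}\ne-e^{i\theta''}$.*

*(a) One compact subset of $M\setminus\partial M$ contains the images of all entire solutions of (1) for which $f\circ u$ is bounded.*

*(b) Let $m_\pm$ be distinct critical points with values $z_\pm$. Suppose that each of the lines $z_++\mathbb Re^{i\theta'}$ and $z_-+\mathbb Re^{i\theta''}$ contains only one critical value. Let $\mathcal M$ be the set of solutions in (a) that tend to $m_\mp$ as $t\to\pm\infty$, uniformly in $s$. Then every $u\in\mathcal M$ satisfies $|u(s,t)-m_\mp|\le Ce^{-\delta|t|}$ for $\pm t\ge0$.*

*(c) Suppose also that all solutions of $\dot\gamma+v^t(\gamma)=0$ from $m_+$ to $m_-$ are nondegenerate. Then every $u\in\mathcal M$ converges exponentially to such flow lines as $s\to\pm\infty$, and its linearization $W^{1,2}\to L^2$ is Fredholm. The space $\mathcal M$ is compact up to translation in $s$ and breaking.*

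*(d) Let $z_0$ lie on no line through two critical values, and put $\theta_\pm=\arg(z_\pm-z_0)$. Then $\theta'=\theta_+$ and $\theta''=\theta_--\pi$ satisfy the hypotheses of (a) and (b). Suppose that the vanishing cycles $L_\pm\subset f^{-1}(z_0)$ of the segments $[z_0,z_\pm]$ are transverse and that $T$ is small. Then the flow lines are nondegenerate and are in bijection with $L_+\cap L_-$.*

Part (a) contains Haydys's $C^0$ estimate as the case $\theta'=\theta''=0$. In parts (b)–(d) his phase $\theta_\nu$ is replaced by one that needs no convexity. Parts (b) and (c) are the analogue, for his fibrations, of Wang's compactness theorem for tame models.

For polynomials, even boundedness is automatic.

**Proposition 5.** *Let $M=\mathbb C^N$ be flat, and let $f$ be a polynomial of degree at least $3$ whose top homogeneous part has an isolated critical point. Then all entire instantons lie in one compact set.*

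For $N=1$ condition (N) always holds, since stable manifolds are one-dimensional. Under (G), Theorem 3 then applies to every entire solution, with no growth assumption.

Webs do occur. Take $f=\sum_l\zeta_l(x_l^3/3-x_l)$ with generic unit numbers $\zeta_l$. The instantons $x_l=\tanh(\operatorname{Im}(\zeta_lz)-b_l)$ concentrate along line arrangements, whose crossings can be moved arbitrarily far apart.

We do not prove transversality or gluing. In particular we do not establish the algebraic identities conjectured in [GMW, KKS], or the comparison with Seidel's category.

**Method.** The potential $h$ is subharmonic, and its blow-downs have gradients in the finite set $\{a_i\}$. By a lemma of Bergkvist and Rullgård [BR] (see also [BB]), such functions are convex. The main step is to improve the resulting error $o(R)$ at scale $R$ to a uniform $O(1)$. The outcome resembles the spine of an amoeba [PR].

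## 2. Local estimates and blow-downs

This section uses neither (G) nor (N).

Choose small disjoint geodesic balls $U_i\subset K$ around the points $m_i$. On $K$, the function $\rho$ is comparable to the squared distance to the critical set. After subtracting an exact form, we may assume that $\lambda$ vanishes at every $m_i$. Hence

$$|\lambda|\le C\sqrt\rho\ \text{ on }K,\qquad|\Phi-a_i|\le C\rho\ \text{ on }U_i.\tag{4}$$

Equation (1) gives $|\partial_su+J\partial_tu|^2=\rho(u)$, which is the usual energy identity

$$|du|^2=\rho(u)+2\omega(\partial_su,\partial_tu).\tag{5}$$

Let $u$ take values in $K$. Multiply (5) by $\chi^2$, where $\chi$ is a cutoff function, and integrate $u^*\omega=d(u^*\lambda)$ by parts. By (4) and Young's inequality,

$$\int\chi^2|du|^2\le C\int(\chi^2+|\nabla\chi|^2)\,\rho(u).\tag{6}$$

**Lemma 6.** *A solution $u:B_1(z)\to K$ of (1) satisfies $|\nabla^lu(z)|\le C_l$ for every $l\geq1$.*

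*Proof.* By (6), the Dirichlet energy on $B_{3/4}(z)$ is uniformly bounded. If the gradients on $B_{1/2}(z)$ were not uniformly bounded, the standard rescaling argument would give a nonconstant $J$-holomorphic plane of finite energy in $K$. It would extend to a sphere, contradicting exactness. Elliptic bootstrapping bounds the higher derivatives. See [MS, Chapter 4 and Appendix B]. ∎

By Lemma 6 and interpolation, exponential $C^0$ estimates for a difference of two solutions imply exponential estimates for its derivatives, with a smaller exponent. We use this without further comment.

**Lemma 7.** *There are $\varepsilon,R_0>0$ with the following property. Let $u:B_R(z)\to K$ be an instanton, with $R\ge R_0$. Suppose that $|h-\ell|\le\varepsilon R$ on $B_R(z)$ for an affine function $\ell$ of slope $a_i$. Then $|u(z)-m_i|\le Ce^{-\delta R}$.*

*Proof.* Test $\Delta(h-\ell)=\rho(u)$ against a cutoff function whose Laplacian is $O(R^{-2})$. This gives $\int_{B_{7R/8}(z)}\rho(u)\le C\varepsilon R$. For $y\in B_{R/2}(z)$ put

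$$E(r)=\int_{B_r(y)}\big(|du|^2+\rho(u)\big).$$

By (6), $E(R/4)\le C_1\varepsilon R$, with $C_1$ independent of $\varepsilon$.

There is $\varepsilon_0>0$ such that, if $r\ge1$ and $E'(r)\le\varepsilon_0$, then $u(\partial B_r(y))$ lies in a single $U_j$. Indeed, $\rho(u)\le\varepsilon_0/2\pi$ at some point of the circle, and this point is mapped into the ball of half the radius of some $U_j$. To leave $U_j$, the loop would need $\int\sqrt{\rho(u)}\,|du|$ to exceed a fixed positive number. But this integral is at most $\varepsilon_0/2$.

For such $r$, equations (3)–(5) and Stokes' theorem give

$$E(r)=2\int_{\partial B_r(y)}(\Phi(u)-a_j)\cdot\mathbf n+2\int_{\partial B_r(y)}u^*\lambda\le C_2E'(r),$$

where $\mathbf n$ is the outward normal. Therefore $E'\ge\min(\varepsilon_0,E/C_2)$ on $[1,R/4]$.

Choose $\varepsilon$ with $C_1\varepsilon<\varepsilon_0/8$. Then $E(R/8)\le C_2\varepsilon_0$, since otherwise $E'\ge\varepsilon_0$ on $[R/8,R/4]$. Hence $E'\ge E/C_2$ on $[1,R/8]$, and $E(1)\le Ce^{-\delta R}$. The integrand of $E$ is bounded and Lipschitz by Lemma 6, so $\rho(u(y))\le CE(1)^{1/3}$.

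For large $R$, it follows that $|u-m_j|\le Ce^{-\delta R}$ on $B_{R/2}(z)$ for a single index $j$. Integrating $\nabla(h-\ell)$ along a suitable diameter gives $|a_j-a_i|\le2\varepsilon+Ce^{-\delta R}$. For small $\varepsilon$ and large $R_0$ this forces $j=i$. ∎

**Lemma 8.** *Let $u_n$ be instantons in $K$ with potentials $h_n$, and let $R_n\to\infty$. Suppose that $H_n(z)=R_n^{-1}h_n(z_n+R_nz)$ converges locally uniformly to $Q$ on a convex open set. Then $Q$ is a tropical polynomial on that set.*

*Proof.* The functions $H_n$ are uniformly Lipschitz. The nonnegative functions $\Delta H_n=R_n\rho(u_n(z_n+R_n\cdot))$ are bounded in $L^1_{\rm loc}$, because $\int\chi\Delta H_n=\int H_n\Delta\chi$. Hence the distance from $\nabla H_n$ to $\{a_1,\dots,a_k\}$ tends to zero locally in measure.

For $G=H_n-H_m$ and a cutoff function $\chi$,

$$\int\chi|\nabla G|^2=-\int\chi G\,\Delta G-\int G\,\nabla\chi\cdot\nabla G\longrightarrow0\qquad(n,m\to\infty).$$

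So $\nabla H_n\to\nabla Q$ in $L^2_{\rm loc}$. Thus $\nabla Q\in\{a_1,\dots,a_k\}$ almost everywhere, and $\Delta Q\ge0$.

The rest is the lemma of [BR], for which we give a short proof. Regard the $a_j$ as complex numbers, and choose complex polynomials $p_i$ with $p_i(\bar a_j)=\delta_{ij}$. For $G_n=\partial_sH_n-i\partial_tH_n$ we have

$$(\partial_s+i\partial_t)\,p_i(G_n)=p_i'(G_n)\,\Delta H_n,$$

which is bounded in $L^1_{\rm loc}$. The functions $p_i(G_n)$ converge to the indicator function of $\{\nabla Q=a_i\}$. This function is real, so both of its partial derivatives are measures.

Thus $\nabla Q$ is a $BV_{\rm loc}$ map with finitely many values. The derivative of such a map is $(a^+-a^-)\otimes\mathbf n$ times length measure on its jump set, where $a^\pm$ are the traces and $\mathbf n$ is the normal [AFP, §§3.9, 4.4]. So the density of $D^2Q$ has rank one. It is symmetric and has nonnegative trace, so it is positive semidefinite.

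Hence $Q$ is convex. It is the supremum of its tangent planes at the dense set of points where $\nabla Q\in\{a_1,\dots,a_k\}$. Tangent planes of equal slope coincide, which proves the lemma. ∎

## 3. Proof of Theorem 1

Condition (G) prevents cells from being long and thin.

**Lemma 9.** *Assume (G). There is $\kappa_0\in(0,1)$ with the following property. Let $\mathcal C$ be an admissible domain, or a cell of a tropical polynomial on one, and put $d=\operatorname{dist}(\cdot,\partial\mathcal C)$. For $x,y\in\mathcal C$ there is $p\in\mathcal C$, at distance at least $|x-y|/4$ from both, such that*

$$d\ge\min(d(x),d(y))+\kappa_0r$$

*at the point of $[x,p]$ at distance $r$ from $x$, and likewise on $[y,p]$.*

*Proof.* On $\mathcal C$, the function $d$ is a minimum of affine functions $d_{\mathbf n}(z)=b_{\mathbf n}-\mathbf n\cdot z$. The unit vectors $\mathbf n$ belong to a fixed finite set. By (G) and the choice of $\mathcal N$, no two of those defining $\mathcal C$ are proportional. So there is $c\in(0,1)$ such that, for each unit vector $\tau$, at most one of them satisfies $|\mathbf n\cdot\tau|<c$.

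Write $y-x=L\tau$ with $L=|x-y|$, and let $d_0=\min(d(x),d(y))$. At the midpoint of $[x,y]$ we have $d_{\mathbf n}\ge d_0+L|\mathbf n\cdot\tau|/2$. If there is an exceptional normal $\mathbf n_0$, move the midpoint by $-cL\mathbf n_0/4$. The resulting point $p$ satisfies $d(p)\ge d_0+cL/4$. Its distances from $x$ and $y$ lie in $[L/4,L]$. Concavity of $d$ gives the claim with $\kappa_0=c/4$. ∎

We first prove (a) for bounded $\Omega$. Define $P$ by

$$c_i=\min_{z\in\Omega}\big(h(z)-a_i\cdot z\big).$$

Then $P\le h$, with equality wherever one of these minima is attained.

Suppose that $D_n=\max(h_n-P_n)\to\infty$ for some sequence of solutions and bounded admissible domains. Divide both lengths and function values by $D_n$. We obtain uniformly Lipschitz functions $H_n$ on admissible domains $\Omega_n$, and tropical polynomials, still denoted $P_n$, such that

$$0\le H_n-P_n\le1\quad\text{on }\Omega_n.$$

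Both bounds are attained. Extend $H_n$ to the plane with the same Lipschitz constant.

**Step 1: a first limit.** Apply Lemma 9 in $\Omega_n$ to a maximum point and a minimum point of $H_n-P_n$. The distance between them is bounded below. We get a disc of fixed radius in $\Omega_n$ on which $H_n-P_n\ge\frac12$. Translate its centre to the origin.

After adding constants and passing to a subsequence, the numbers $b_{\mathbf n}$ converge in $(0,\infty]$ and define an admissible domain $\Omega_\infty$, and $H_n$ converges locally uniformly to a function $Q$. By Lemma 8, $Q$ is a tropical polynomial on $\Omega_\infty$. Move the origin within the disc so that $Q$ is affine near $0$, with slope $a_i$ say, and normalize $H_n(0)=0$. Put

$$g_n=H_n-a_i\cdot z,\qquad\pi_n=P_n-a_i\cdot z,\qquad q=Q-a_i\cdot z.$$

Then $\pi_n\le g_n\le\pi_n+1$ on $\Omega_n$. On $\Omega_\infty$, the function $q$ is convex and vanishes near $0$, so $q\ge0$.

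Let $w_n$ minimize $g_n$ on $\Omega_n$. By the definition of $P_n$, the point $w_n$ lies in the $i$-th cell $\mathcal C^n$ of $P_n$, and

$$g_n(w_n)=\min_{\Omega_n}\pi_n\le\pi_n(0)\le-\tfrac12.\tag{7}$$

Since $q\ge0$, it follows that $|w_n|\to\infty$.

**Step 2: the cell is large.** Convexity of $\pi_n$ gives $g_n\le1$ on $[0,w_n]$. Hence $q\le1$ on some ray from $0$ in $\Omega_\infty$. By convexity, $q=0$ on this ray. So the cell $\{q=0\}$ is unbounded, and by Lemma 9 it contains arbitrarily large discs.

Fix $\Lambda\ge1/\varepsilon$, with $\varepsilon$ from Lemma 7, such that $3/\Lambda<|a_j-a_l|$ for all $j\ne l$. Choose a closed disc $\bar B_{2\Lambda+2}(x)$ in the interior of the cell $\{q=0\}$. For large $n$ this disc lies in $\Omega_n$, and $-2\le\pi_n\le1$ on it. So every subgradient of $\pi_n$ on $B_{\Lambda+1}(x)$ has length at most $3/\Lambda$. Only the $i$-th term of $P_n$ can therefore be maximal there. Writing $d_n$ for the distance to $\partial\mathcal C^n$, we have $x\in\mathcal C^n$ and $d_n(x)\ge\Lambda+1$.

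Now apply Lemma 9 to $w_n$ and $x$ in $\mathcal C^n$. Since $|w_n-x|\to\infty$, we get points $y_n\in\mathcal C^n$ with

$$|y_n-w_n|=(\Lambda+1)/\kappa_0,\qquad d_n(y_n)\ge\Lambda+1.$$

**Step 3: $g_n$ is almost constant deep in the cell.** Let $z\in\mathcal C^n$ satisfy $d_n(z)\ge\Lambda$. Before rescaling, $z$ is the centre of a disc of radius $R=D_nd_n(z)$ on which $|h_n-\ell_i|\le D_n\le\varepsilon R$. Lemma 7 and (3) give

$$|\nabla g_n(z)|\le Ce^{-\delta D_nd_n(z)}.$$

Join $x$ to any $y\in B_1(y_n)$ by the two segments of Lemma 9. Then

$$|g_n(y)-g_n(x)|\le2C\int_0^\infty e^{-\delta D_n(\Lambda+\kappa_0r)}\,dr\longrightarrow0.$$

This bound does not depend on $|x-y|$. Since $g_n(x)\to q(x)=0$, we conclude that $g_n\to0$ uniformly on $B_1(y_n)$.

**Step 4: a second limit.** Pass to a subsequential limit $q'$ of $g_n(y_n+\cdot)$ on the limit of the domains $\Omega_n-y_n$. By Lemma 8, $q'$ is convex. It vanishes on $B_1$, so $q'\ge0$. But $w_n-y_n$ is bounded, and (7) gives a point where $q'\le-\frac12$. This contradiction proves (a) for bounded domains.

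For unbounded $\Omega$, enlarge $\mathcal N$ once and for all so that it positively spans the plane. Then $\Omega$ is exhausted by bounded admissible domains. Their coefficients $c_i$ decrease to $\inf_\Omega(h-a_i\cdot z)\in[-\infty,\infty)$, and the inequality $0\le h-P\le C$ passes to the limit.

For (b), put $R=\operatorname{dist}(z,\partial\mathcal C_i)$. If $R\ge\max(R_0,C/\varepsilon)$, apply Lemma 7. Otherwise the estimate holds because $K$ is bounded. ∎

## 4. Proof of Theorem 2

We first prove a lemma that also serves for Theorem 4. Let $\theta$ be constant near each end of $\mathbb R$, and fix distinct critical points $m',m''$. Let $\beta_*(t)$ equal $m'$ for $t<0$ and $m''$ for $t\ge0$.

For a path $\beta$ from $m'$ to $m''$, put $\sigma(\beta)=\dot\beta+v^t(\beta)$. Call the zeros of $\sigma$ *flow lines*. Assume one of the following:

* $\theta\equiv0$ and (N) holds;
* the linearization $D_\gamma\sigma$ is injective on $W^{1,2}$ at every flow line $\gamma$.

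In the second case, all translations in $t$ mentioned below are zero.

**Lemma 10.** *Fix $C_0,\delta_0>0$. Let $I$ be an open interval and put $d(s)=\operatorname{dist}(s,\partial I)\in(0,\infty]$. Let $w:I\times\mathbb R\to K$ be a smooth map with*

$$|w-\beta_*|+|\nabla w|+|\nabla^2w|\le C_0e^{-\delta_0|t|},\qquad\|\partial_sw+J\sigma(w(s,\cdot))\|_{L^2(dt)}\le C_0e^{-\delta_0d(s)}.\tag{8}$$

*Put $x(s)=\|\sigma(w(s,\cdot))\|_{L^2}$. There is a set $Z\subset I$ of at most $C$ points, at each of which $x\ge\eta$, with the following property. For each component $I'$ of $I\setminus Z$ of length greater than $2$ there is a flow line $\gamma$ with*

$$\sup_t\big(|w(s,t)-\gamma(t)|+|\partial_sw(s,t)|\big)\le Ce^{-\delta\operatorname{dist}(s,\partial I')}\qquad(s\in I').$$

*Up to a translation of size at most $C$, the flow line $\gamma$ belongs to a fixed finite set. The constants $C,\delta,\eta>0$ do not depend on $w$ or $I$.*

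*Proof.* Let $\mathcal B$ be the set of $C^{1,1}$ paths in $K$ with $|\beta-\beta_*|+|\dot\beta|+|\ddot\beta|\le C_0e^{-\delta_0|t|}$. It is compact in the $W^{1,2}$ topology. The action

$$\mathcal A(\beta)=-\int\beta^*\lambda+\int\operatorname{Im}\big(e^{-i\theta}(f(\beta)-f(\beta_*))\big)\,dt$$

is bounded on $\mathcal B$, and its $L^2$ gradient is $J\sigma$.

At a flow line, $D_\gamma\sigma:W^{1,2}\to L^2$ is Fredholm, because the limiting Hessians are nondegenerate. Any $\beta$ close to a given flow line can be written as $\exp_\gamma\xi$, where $\gamma$ is a small translate of that flow line and $\xi\perp\ker D_\gamma\sigma$. Then

$$\|\xi\|_{W^{1,2}}\le C\|D_\gamma\sigma(\xi)\|_{L^2}\le C\|\sigma(\beta)\|_{L^2}+C\|\xi\|^2_{W^{1,2}}.$$

Absorb the last term, and integrate $d\mathcal A$ along $\exp_\gamma(r\xi)$ for $0\le r\le1$. This gives

$$\|\beta-\gamma\|_{W^{1,2}}\le C\|\sigma(\beta)\|_{L^2},\qquad|\mathcal A(\beta)-\mathcal A(\gamma)|\le C\|\sigma(\beta)\|_{L^2}^2.\tag{9}$$

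By compactness, for some $\eta>0$ finitely many such neighbourhoods cover $\{\beta\in\mathcal B:\|\sigma(\beta)\|_{L^2}\le\eta\}$. Only finitely many values $\mathcal A(\gamma)$ occur. Decrease $\eta$ so that $C\eta^2$ is less than a third of every gap between them.

By (8),

$$\frac d{ds}\mathcal A(w(s,\cdot))=-x(s)^2+O(e^{-\delta_0d(s)}).\tag{10}$$

Hence $\int_Ix^2\le C$. The function $x$ is uniformly bounded and Lipschitz, again by (8). So a maximal $1$-separated subset $Z$ of $\{x\ge\eta\}$ has at most $C$ points.

Let $I'$ be a component of $I\setminus Z$ of length greater than $2$, and put $d'=\operatorname{dist}(\cdot,\partial I')\le d$. On the interval $\{d'\ge1\}$ we have $x<\eta$. So (9) holds there, and the value $\mathcal A(\gamma)$ does not depend on $s$. At an infinite end of $I'$ we have $x\to0$. If $I'=\mathbb R$, then (10) gives $x\equiv0$, and $w$ is a flow line independent of $s$.

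Otherwise put $E(r)=\int_{\{d'>r\}}x^2$ for $r\ge1$. Integrate (10) over $\{d'>r\}$ and apply (9) at its ends. This gives

$$E(r)\le-CE'(r)+Ce^{-\delta_0r},$$

so $E(r)\le Ce^{-\delta r}$. Since $x$ is Lipschitz, $x\le Ce^{-\delta d'}$ with a smaller $\delta$. By (8) and interpolation, $\sup_t|\partial_sw|$ satisfies a bound of the same form.

Integrate this bound from $s$ to the midpoint of $I'$, or to its infinite end. Applying (9) to the path at the midpoint, or to the limiting path, gives the required $\gamma$. ∎

*Proof of Theorem 2.* There are at most $k^2$ edges. Rotate and translate so that a given edge is $I\times\{0\}$, with $\mathcal C_i$ below it and $\mathcal C_j$ above it. Put $d(s)=\operatorname{dist}(s,\partial I)$.

Consider those affine functions $\ell_i-\ell_l$ (for $l\ne i,j$) and $b_{\mathbf n}-\mathbf n\cdot z$ that are finite. Each is positive on the edge. By (G) and admissibility, its slope along the edge is bounded away from zero. So its value at $(s,0)$ is at least a fixed multiple of $d(s)$. For a fixed $\kappa_1\in(0,\frac14)$ we conclude that

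$$B_{4\kappa_1d(s)}(s,0)\subset\Omega,\qquad\text{and}\qquad P=\max(\ell_i,\ell_j)\text{ on this disc}.\tag{11}$$

By Theorem 1(b), the first estimate in (8) holds for $u$ on $\{|t|\le2\kappa_1d(s)\}$, with $m'=m_i$ and $m''=m_j$.

If $I=\mathbb R$, take $w=u$. Otherwise choose a smooth function $b(s)$ with $\kappa_1d\le b\le\kappa_1d+1$ and uniformly bounded first and second derivatives. Work on $I_L=\{d>L\}$, where $L$ is a large constant. Define $w=u$ for $|t|\le b(s)$ and $w=\beta_*$ for $|t|\ge b(s)+1$. In between, interpolate with a cutoff function in normal coordinates on $U_i$ and $U_j$.

The error in the equation is supported in the interpolation region, and is $O(e^{-\delta\kappa_1d(s)})$ there. So $w$ satisfies (8) on $I_L\times\mathbb R$, with uniform constants.

Let $Z$ consist of the endpoints of all edges and the points supplied by Lemma 10. A wall of length greater than $2L+2$ is obtained from an interval $I'$ of the lemma by adding at most $L$ at each end. The lemma gives the stated estimate with $\kappa=\kappa_1/2$ for $r\geq4L$. For $r<4L$ the estimate is trivial. ∎

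## 5. Proof of Theorem 3

### Part (a)

If $\Pi(u)$ is a point, one cell is the whole plane, and Theorem 1(b) shows that $u$ is constant.

Otherwise, by (G), each side of $\Pi(u)$ contains exactly two of the $a_i$. So outside a large disc, $\Gamma$ consists of one ray in the direction of each end. These rays separate the cells of the vertices of $\Pi(u)$. Since $Z$ is finite, each ray eventually lies in one wall. Theorems 1(b) and 2 give the asymptotics.

The Laplacian of the support function of $\Pi(u)$ is the sum of the length measures on the rays $\mathbb R_+\tau$, weighted by the lengths of the corresponding sides. It is the weak limit of the Laplacians of $R^{-1}h(Rz)$, and it gives no mass to the unit circle. Evaluating on $B_1$ gives the perimeter formula.

The asymptotics and Stokes' theorem also give

$$\int_{\mathbb R^2}u^*\omega=\sum_\tau\int\gamma_\tau^*\lambda,\tag{12}$$

where $\gamma_\tau$ is the profile of $w_\tau$, traversed counterclockwise around the origin.

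### Part (b)

Let $P_n=\max_i\ell_i^n$, $\Gamma_n$ and $Z_n$ be the data of $u_n$ constructed above. Since $u_n$ is nontrivial, $Z_n$ is nonempty. Pass to a subsequence along which the following are constant:

* the set $S$ of indices with $c_i^n>-\infty$, and the subdivision defined by $P_n$;
* the combinatorial type of $(\Gamma_n,Z_n)$;
* the solitons carried by the walls, up to translation.

We may also assume that the difference of any two points of $Z_n$ either converges or tends to infinity. This splits $Z_n$ into clusters of bounded diameter that diverge from one another. Choose a point $z_n^\alpha$ in each cluster. By Lemma 6, we may assume that $u_n(z_n^\alpha+\cdot)$ converges to an instanton $u^\alpha$.

Finally, we may assume that each $(P_n-\ell_i^n)(z_n^\alpha)$ has a limit in $[0,\infty]$. Let $S_\alpha$ be the set of $i$ for which the limit is finite. Passing to the limit in Theorem 1(a) shows that the potential of $u^\alpha$ is within bounded distance of a tropical polynomial with index set $S_\alpha$. Hence

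$$\Pi(u^\alpha)=\operatorname{conv}\{a_i:i\in S_\alpha\}.$$

**Nontriviality.** If the cluster contains a vertex of $\Gamma_n$, then $\Pi(u^\alpha)$ is two-dimensional, so $u^\alpha$ is nontrivial.

Otherwise the cluster lies on one edge, between cells $i$ and $j$ say, and its distance from the endpoints of that edge tends to infinity. By (11), $\Pi(u^\alpha)=[a_i,a_j]$. In the coordinates of that edge, the inequality $x\ge\eta$ and the estimates (8) pass to the limit and give $\|\partial_su^\alpha(0,\cdot)\|_{L^2}\ge\eta$. A soliton with this polygon is independent of $s$, so $u^\alpha$ is again nontrivial.

**Matching.** Call a wall *long* if its length is infinite or tends to infinity. By (11), a long wall with no endpoint in cluster $\alpha$ moves infinitely far from $z_n^\alpha$. Also by (11), two long walls cannot leave a cluster in the same direction. So $\Gamma_n-z_n^\alpha$ converges to the union of a bounded set and one ray for each long wall leaving the cluster.

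By Theorem 2, $u^\alpha$ converges along each such ray to a translate of the soliton of that wall. Here we use the bound on the translations in Lemma 10. By Theorem 1(b), $u^\alpha$ converges to a critical point in every other direction. Thus the ends of $u^\alpha$ correspond exactly to the long walls leaving its cluster.

A bounded long wall joins two different clusters and matches two ends. An unbounded wall is an end of $u_n$. This proves statement 2. Statement 3 follows from the construction and from (12), because matched ends cancel.

**Regularity of the subdivision.** If $\Pi$ is a segment, then every $\Pi(u^\alpha)$ equals $\Pi$. Assume now that $\Pi$ is two-dimensional.

For each two-cell $\Sigma$ of the subdivision defined by $P_n$, choose three of its vertices. For $c\in\mathbb R^S$, let $z_\Sigma(c)$ be the point where the three corresponding affine functions agree. Let $\phi_{\Sigma,i}(c)$ be their common value minus $\ell_i(z_\Sigma(c))$. Each $\phi_{\Sigma,i}$ is linear in $c$.

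Let $c^n$ be the coefficient vector of $P_n$. The vertex $z_\Sigma(c^n)$ of $\Gamma_n$ belongs to some cluster $\alpha(\Sigma)$. The numbers $\phi_{\Sigma,i}(c^n)\ge0$ are bounded if $i\in S_{\alpha(\Sigma)}$, and tend to infinity otherwise.

Let $\hat c^n$ be the orthogonal projection of $c^n$ onto the common kernel of the functionals that stay bounded. Then $c^n-\hat c^n$ is bounded. So for large $n$, $\phi_{\Sigma,i}(\hat c^n)$ is zero for $i\in S_{\alpha(\Sigma)}$ and positive otherwise.

Hence each $\Pi(u^{\alpha(\Sigma)})$ is a two-cell of the regular subdivision defined by $\hat c^n$. It contains $\Sigma$, so these cells cover $\Pi$. Distinct clusters give distinct two-cells, because three indices in $S_\alpha$ determine $z_n^\alpha$ up to a bounded error.

Finally, a cluster containing no vertex lies on an edge of $\Gamma_n$, between cells $i$ and $j$ say, whose length is infinite or tends to infinity. This edge has an endpoint in some cluster $\beta$, and it gives an end of $u^\beta$. So $[a_i,a_j]$ is a side of the two-cell $\Pi(u^\beta)$. This proves statement 1.

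### Part (c)

Conjugating the linearization $D_u$ by the weight gives the operator

$$D=D_u-\mu\big(\partial_s\langle z\rangle+J\partial_t\langle z\rangle\big):W^{1,2}\to L^2.$$

As in [H], we examine its limit operators. All norms without a subscript are $L^2$ norms.

Let $z_n\to\infty$ with $z_n/|z_n|\to\tau$, and rotate so that $\tau=\partial_s$. By (a), a subsequence of $u(z_n+\cdot)$ converges to a critical point or to a translate of $w_\tau$. Up to a unitary factor, the limit of $D$ is $\partial_s+A-\mu$, where $A$ is the Hessian of $\mathcal A$ at the limiting path.

The operator $A$ is self-adjoint on $L^2(\mathbb R)$ and Fredholm, so its spectrum misses a punctured neighbourhood of $0$. At a critical point, $A=J\partial_t+B$, where $B$ is symmetric, invertible and anticommutes with $J$. Then $A^2=-\partial_t^2+B^2$ is bounded below, uniformly in $\tau$. Only finitely many solitons occur up to translation. Hence, for all small $\mu\ne0$, every limit operator satisfies

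$$\|(\pm\partial_s+A-\mu)\xi\|^2=\|\partial_s\xi\|^2+\|(A-\mu)\xi\|^2\ge\mu^2\|\xi\|^2.$$

In suitable unitary frames, $D$ differs from its limit on $B_R(z_n)$ by a zeroth-order term that tends to zero uniformly. So for each $R$ we have $\|D\xi\|\ge\frac12|\mu|\,\|\xi\|$ whenever $\xi$ is supported in a sufficiently distant disc of radius $R$.

Choose functions $\chi_l$ supported in discs of radius $R$, with $\sum\chi_l^2=1$ and $\sum|\nabla\chi_l|^2\le CR^{-2}$. Summing the estimates for $\chi_l\xi$ gives, for some $R'$,

$$\tfrac14\mu^2\|\xi\|^2\le2\|D\xi\|^2+CR^{-2}\|\xi\|^2+\mu^2\|\xi\|^2_{L^2(B_{R'})}.$$

Take $R$ large and use the uniform elliptic estimate. We obtain

$$\|\xi\|_{W^{1,2}}\le C_\mu\big(\|D\xi\|+\|\xi\|_{L^2(B_{R'})}\big).$$

The same argument applies to the formal adjoint. By Rellich's theorem and elliptic regularity, $D$ is Fredholm. ∎

## 6. A priori bounds and Haydys's problem

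We use the following consequences of (P1)–(P3), taken from [H, §§2.1, 2.3].

* The map $f$ is proper and $\rho$ is bounded.
* The function $\rho$ equals a constant $\rho_0>0$ on a set $\{|f|\ge R\}$ and near $\partial M$.
* Near $\partial M$ the fibration is a product $M_0\times\mathbb C$. The boundary of the fibre $M_0$ is the zero set of a function $\psi\le0$ that is plurisubharmonic near $\partial M_0$.

*Proof of Theorem 4(a).* Let $S=\sup|F|$, and assume that $S\ge1$. Since $e^{i\theta'}\ne-e^{i\theta''}$, there are $\alpha\in\mathbb R$ and $c>0$ with $\cos(\theta(t)-\alpha)\ge c$ for $|t|\ge T$.

Fix a point $p$ and put $\chi=e^{-\epsilon|z-p|}$ with $\epsilon>0$. Multiply (2) by $ie^{-i\alpha}\chi$, take real parts and integrate by parts. The integral of $\chi$ over the strip $|t|\le T$ is at most $4T/\epsilon$. So

$$c\int\chi\,\rho(u)\le\epsilon\int\chi|F|+C/\epsilon.\tag{13}$$

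Everywhere we have $|F|\le R+S\rho(u)/\rho_0$. Take $\epsilon=c\rho_0/2S$ and absorb the resulting term on the left. Since $\int\chi=2\pi/\epsilon^2$, this gives $\int_{B_S(p)}\rho(u)\le CS$.

By (2), $\bar\partial F$ is uniformly bounded. For $r\le S$, the Cauchy–Pompeiu formula, averaged over radii, gives

$$|F(p)|\le\frac1{\pi r^2}\int_{B_r(p)}|F|+Cr\le R+\frac{CS^2}{r^2}+Cr.$$

Take $r=S^{2/3}$ and the supremum over $p$. Then $S\le R+CS^{2/3}$, so $S$ is uniformly bounded.

Over the resulting disc in $\mathbb C$, choose a product collar $\{\psi>-2b\}$ of $\partial M$ on which $\psi$ is plurisubharmonic and $\rho=\rho_0$. Where $u$ lies in the collar, its $M_0$-component is holomorphic. So $\max(\psi\circ u,-b)$, extended by $-b$, is a bounded subharmonic function on the plane. It is therefore constant.

If this constant exceeded $-b$, then $\rho(u)\equiv\rho_0$, which contradicts (13) as $\epsilon\to0$. So $u$ avoids $\{\psi>-b\}$. Properness of $f$ finishes the proof.

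*Proof of (b).* We treat $t\to+\infty$; the other end is symmetric. For $t>T$, the map $u$ is an instanton for $e^{-i\theta''}f$. Define $\Phi$, $h$ and the $a_j$ using this function, and put $a=\Phi(m_-)$. The hypothesis says that no nonzero difference $a_j-a$ is parallel to the $t$-axis.

Choose a ball $U$ around $m_-$ on which $|\Phi-a|\le\min\big(\varepsilon,\frac12\min_{j\ne l}|a_j-a_l|\big)$. For $u\in\mathcal M$ put

$$T(u)=\sup\{t:u(s,t)\notin U\text{ for some }s\}<\infty.$$

Suppose that $T_n=T(u_n)\to\infty$. Choose points $(s_n,t_n)$ with $t_n/T_n\to1$ and $u_n(s_n,t_n)\notin U$. Blow down the potentials by the factor $T_n$ around $(s_n,0)$. By Lemma 8, after adding constants, a subsequence converges on the upper half-plane to a tropical polynomial $Q$.

On $\{t>1\}$, the choice of $U$ forces $Q$ to be an affine function $\ell$ of slope $a$. Any other term $\ell_j$ of $Q$ would satisfy $\ell_j\le\ell$ on this half-plane, so $a_j-a$ would be parallel to the $t$-axis. Hence $Q=\ell$ on the whole upper half-plane. Lemma 7, applied to $B_{T_n/2}(s_n,t_n)$, gives $u_n(s_n,t_n)\to m_-$. This is a contradiction.

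So $T(u)\le T_0$ for a uniform constant $T_0\ge T$. For large $t$, the choice of $U$ lets us apply Lemma 7 to the disc of radius $t-T_0$ around $(s,t)$. This gives the decay.

*Proof of (c).* By (b), Lemma 10 applies with $I=\mathbb R$ and $w=u$. It gives exponential convergence as $s\to\pm\infty$.

For a sequence in $\mathcal M$, split the sets $Z$ into clusters as in §5. By Lemma 6 and (b), a subsequence of the translates centred at each cluster converges to an element of $\mathcal M$. Between consecutive clusters, Lemma 10 keeps the solution exponentially close to a single flow line. The same holds before the first cluster and after the last. So the limits form a broken trajectory with the correct ends.

The Fredholm property follows from the proof of Theorem 3(c) without weights. All the limiting operators $A$ are now invertible, and their spectral gap replaces $|\mu|$.

*Proof of (d).* The choice of $z_0$ gives $e^{i\theta_+}\ne\pm e^{i\theta_-}$. It also shows that the line through $z_0$ and $z_\pm$ contains no other critical value. So the hypotheses of (a) and (b) hold.

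Let $D_\pm$ be the unstable manifold of $m_\pm$ for the field $-\nabla\operatorname{Re}(e^{-i\theta_\pm}f)$. It is the properly embedded thimble over the ray from $z_\pm$ through $z_0$. The two rays cross transversally, and only at $z_0$. So $D_+\cap D_-=L_+\cap L_-$, and this intersection is transverse in $M$.

Let $\phi$ be the flow of $-v^t$ from time $-T$ to time $T$. Flow lines from $m_+$ to $m_-$ correspond to points of $\phi(D_+)\cap D_-$. They are nondegenerate exactly when this intersection is transverse.

The map $\phi$ changes $f$ by $O(T)$, so all intersection points lie in a fixed compact set. On compact sets, $\phi\to\mathrm{id}$ in $C^1$ as $T\to0$. Stability of transverse intersections gives the claim. ∎

*Proof of Proposition 5.* If $f$ has degree $d\ge3$, then $|x|^{2d-2}\le C(1+\rho(x))$. So $|f|\le C(1+\rho)^{3/4}$. Let $\chi$ be a translate of a fixed cutoff function, equal to $1$ on $B_2(p)$. By (3) and Hölder's inequality,

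$$\int\chi^4\rho(u)\le C\int\chi^3|F|\le C\Big(\int\chi^4\big(1+\rho(u)\big)\Big)^{3/4}.$$

Hence $\int_{B_2(p)}\rho(u)\le C$, and both $u$ and $\bar\partial u$ are uniformly bounded in $L^2(B_2(p))$. The interior estimate for $\bar\partial$ bounds $u$ in $W^{1,2}(B_1(p))$, and therefore in $L^q(B_1(p))$ for every finite $q$.

Since $\bar\partial u$ is a polynomial in $\bar u$, it is bounded in $L^4(B_1(p))$. So $u$ is bounded in $W^{1,4}(B_{1/2}(p))\subset C^0$, independently of $u$ and $p$. ∎
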